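\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\done}{\hfill $\blacksquare$ \bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the Rigidity of Colorings with Few Monochromatic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix an integer $r \geq 2$ and a pattern $P = \{p_1,\dots,p_k\} \subseteq \Z^d$,
and write $[n] = \{1,\dots,n\}$. By a {\it copy} of $P$ we mean a subset of
$\Z^d$ of the form $x+tP$, with $t>0$ real. Thus the copies of
$\{0,\dots,k-1\}$ are the $k$-term arithmetic progressions. For a finite set
$X \subseteq \Z^d$, let $C(X)$ be the number of copies of $P$ in $X$. For a
coloring $\chi : X \to [r]$, let $M(\chi)$ be the number of these copies that
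are monochromatic, and put
$$
m(X)\ =\ \min_\chi M(\chi).
$$
A uniformly random coloring shows that $m(X) \leq r^{1-k} C(X)$.
\bigskip

The theorems of van der Waerden and Gallai say that $m([n]^d)>0$ for large $n$.
We are concerned with the following multiplicity problem, which goes back to
Butler, Costello and Graham \cite{BCG} and Butler, Graham and Lu \cite{BGL}
in the case $d=1$.
\bigskip

\noindent {\bf Problem.} Can one always do better than coloring at random?
What do the colorings with the fewest monochromatic copies look like?
\bigskip

It is conjectured in \cite{BGL} that the random coloring can be beaten for
$k$-term progressions, for all $k \geq 3$ and $r \geq 2$. In \cite{BCG} the same
is conjectured for two colors and all patterns in $\Z$ with at least three
points. The case of three-term progressions and two colors is due to Parrilo,
Robertson and Saracino \cite{PRS}, other cases are treated in
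\cite{BCG,LP,BGL}, and Yang and Mao \cite{YM} have recently proved the
conjecture of \cite{BCG}. Over finite fields the random coloring is known not to
be optimal for progressions of length at least four, and for many other linear
systems \cite{wolf,versteegen,KLM,DLZ}.

These results exclude the uniformly random coloring, but they do not describe the
optimal ones. They leave open whether an optimal coloring could be random on part
of $[n]$, or random with a bias that varies from point to point, as are the
colorings of \cite{wolf} and \cite{YM}. We show that for patterns with at least
four points no construction with a positive amount of entropy per point can be
optimal.

\begin{theorem} \label{entropy_theorem}
Suppose $k \geq 4$. For every $\epsilon>0$ there exists $\delta>0$ such that, for
all large $n$ and all $X \subseteq [n]^d$, at most $e^{\epsilon n^d}$ colorings
$\chi : X \to [r]$ satisfy
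$$
M(\chi)\ \leq\ m(X) + \delta n^{d+1}.
$$
\end{theorem}

The proof applies equally to colorings of $(\Z/N\Z)^d$ with $N$ prime. In one
dimension we can say more: a nearly optimal coloring can be read off, point by
point, from an orbit on a fixed nilmanifold. The block colorings of \cite{BCG} and
the periodic colorings of \cite{LP,BGL} are the simplest colorings of this kind.

\begin{theorem} \label{nil_theorem}
Suppose $d=1$ and $k \geq 4$. For every $\epsilon>0$ there exist $\delta>0$ and a
$(k-2)$-step nilmanifold $Y = {\cal G}/\Gamma$, with a Riemannian metric, such that
the following holds for all large $n$. If $\chi : [n] \to [r]$ satisfies
$$
M(\chi)\ \leq\ m([n]) + \delta n^2,
$$
then there are $a \in {\cal G}$, $y \in Y$, and sets $Y_1,\dots,Y_r \subseteq Y$ at
distance at least $\delta$ from one another, such that
$$
a^x y\ \in\ Y_{\chi(x)}
$$
for all but at most $\epsilon n$ values $x \in [n]$.
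\end{theorem}

Our third theorem answers the first question of the Problem for every pattern,
every number of colors, and every convex domain.

\begin{theorem} \label{class_theorem}
Suppose $k \geq 3$. Let $\Omega \subseteq \R^d$ be compact and convex, with
non-empty interior, and let $X_n = n\Omega \cap \Z^d$. Then
\begin{equation} \label{beaten}
\limsup_{n \to \infty}\ \frac{m(X_n)}{C(X_n)}\ <\ r^{1-k},
\end{equation}
unless all of the following hold: $r=2$; $P$ is the vertex set of a
non-degenerate triangle; and every plane parallel to $P$ through an interior point
of $\Omega$ meets $\Omega$ in a translate of a positive dilate of that triangle.
In this exceptional case $m(X_n)/C(X_n) \to 1/4$.
\end{theorem}

A cube is never exceptional, because its central sections are centrally symmetric.
In particular the conjecture of \cite{BGL} is true.\footnote{The wording in
\cite{BGL} asks for a coloring with $\gamma n^2+O(n)$ monochromatic progressions,
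for some $\gamma$ below the random value. To obtain one, start from a coloring
with at most $\gamma n^2$, and recolor the points with color $1$ one at a time.
Each step changes $M$ by $O(n)$.} The exception is Goodman's theorem
\cite{goodman} in disguise, since the points of a triangular grid can be identified
with the edges of a complete graph. In that case almost all colorings are nearly
optimal, so the hypothesis $k \geq 4$ cannot be dropped from Theorem
\ref{entropy_theorem}.

We should say that (\ref{beaten}) can also be derived from \cite{DLZ} when
$k \geq 4$, and from \cite{YM} when $d=1$, by applying the perturbations given there
to two of the colors. Our main contributions are Theorems \ref{entropy_theorem} and
\ref{nil_theorem}, which concern all nearly optimal colorings, and the
classification for triangles. We do not determine the value of $m(X)$.

The first two theorems, and the case $k \geq 4$ of the third, will be deduced from
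a fourth theorem, which improves any coloring that is partly random.

\section{Proofs of Theorems \ref{entropy_theorem} and \ref{nil_theorem}}

\subsection{Further Notation}

All constants may depend on $P$ and $r$. After translating and rescaling $P$, we
may assume that $p_1=0$ and that the coordinates of the $p_i$ have greatest common
divisor $1$. The copies of $P$ are then the sets $x+tP$ with $x \in \Z^d$ and $t$ a
positive integer.

Let $N$ be a large prime, and put $\Z_N = \Z/N\Z$ and $G = \Z_N^d$. Let $T$ be
either $\{1,\dots,(N-1)/2\}$ or $\Z_N \setminus \{0\}$; everything below holds for
both choices. For functions on $G$, define
$$
\Lambda(f_1,\dots,f_k)\ =\ N^{-d-1} \sum_{x \in G,\ t \in T}\
\prod_{i=1}^k f_i(x+tp_i),
$$
and $\Lambda(f) = \Lambda(f,\dots,f)$.

A {\it fractional coloring} of a set $X \subseteq G$ is a tuple
$F=(F_1,\dots,F_r)$ of non-negative functions on $G$ whose sum is $1_X$. We set
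$$
\Lambda(F)\ =\ \sum_{c=1}^r \Lambda(F_c), \qquad
u(F)\ =\ N^{-d} \sum_{x \in X} \bigl(1 - \max_c F_c(x)\bigr).
$$
An ordinary coloring $\chi$ is identified with the tuple $(\chi_1,\dots,\chi_r)$ of
indicator functions of its color classes, and $\lambda(X)$ denotes the minimum of
$\Lambda(\chi)$ over ordinary colorings of $X$. Suppose each $x \in X$
independently receives color $c$ with probability $F_c(x)$. The $k$ points $x+tp_i$
are distinct when $t \neq 0$, so the expected value of $\Lambda(\chi)$ is
$\Lambda(F)$. Hence
\begin{equation} \label{rounding}
\lambda(X)\ \leq\ \Lambda(F).
\end{equation}

To treat a set $X \subseteq [n]^d$, we take $T=\{1,\dots,(N-1)/2\}$ and
$$
Kn\ \leq\ N\ \leq\ 2Kn,
$$
where $K \geq 2^k$ is a sufficiently large constant. Then
\begin{equation} \label{embedding}
M(\chi)\ =\ N^{d+1} \Lambda(\chi).
\end{equation}
Indeed, fix $w_i \in \Z^d$ with $\sum_i w_i \cdot p_i = 1$. Suppose that
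$t \in T$ and $x+tp_i \equiv y_i \pmod N$, with all $y_i \in [n]^d$. Then $t$ is
congruent to $\sum_i w_i \cdot (y_i-y_1) = O(n)$, and so is equal to it. The
congruences $y_i-y_1 \equiv tp_i$ are therefore equalities too.

Finally, let $\|f\|$ be the supremum of $|\Lambda(f_1,\dots,f_k)|$ over all tuples
in which one entry is $f$ and the others take values in $[-1,1]$. This is a
seminorm. Changing one entry at a time, we find that any two fractional colorings
satisfy
\begin{equation} \label{telescoping}
|\Lambda(F) - \Lambda(F')|\ \leq\ k \sum_c \|F_c - F'_c\|.
\end{equation}

\subsection{Theorem \ref{gain_theorem}, and the Deduction of Theorems
\ref{entropy_theorem} and \ref{nil_theorem}}

\begin{theorem} \label{gain_theorem}
Suppose $k \geq 4$. For every $\epsilon>0$ there exists
$\Delta = \Delta(\epsilon)>0$ with the following property. If $N$ is a sufficiently
large prime, and $F$ is a fractional coloring of a set $X \subseteq G$ with
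$u(F) \geq \epsilon$, then
$$
\lambda(X)\ \leq\ \Lambda(F) - \Delta.
$$
\end{theorem}

\noindent {\bf Comment.} Two known techniques enter the proof, which is in Section
\ref{gain_section}. The first is to modify a function only where it is far from
$0$ and $1$, and to measure the gain by the argument of Varnavides. Croot
\cite{croot} used this for three-term progressions in sets of given density in
vector spaces over a finite field. The second is to isolate four-point
correlations by means of a quadratic phase. This is due to Gowers \cite{gowers},
and was applied to colorings in \cite{wolf,versteegen,KLM}.
\bigskip

To apply Theorem \ref{gain_theorem} we need two standard estimates for $\|f\|$.
Recall that the Gowers norm of a real function on $\Z_N$ is given by
$$
\|f\|_{U^s}^{2^s}\ =\ \EE_{x,h_1,\dots,h_s \in \Z_N}
\prod_{\omega \in \{0,1\}^s} f(x + \omega_1h_1 + \cdots + \omega_sh_s).
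$$

\begin{lemma} \label{norm_lemma}
Suppose $k \geq 3$, and let $f : G \to [-1,1]$.

{\rm (a)} If the values $f(x)$ are independent random variables with mean $0$,
then $\EE \|f\| \leq k(2^k/N)^{1/2^k}$.

{\rm (b)} If $d=1$ and $0<\tau<1$, then
$\|f\| \leq 2\tau + \tau^{-1/2} \|f\|_{U^{k-1}}$.
\end{lemma}

\noindent {\bf Proof of the Lemma.} Suppose $f$ is the $i$th entry of the tuple.
Put $v_j = p_j-p_i$ for $j \neq i$, and $v_i = (1,0,\dots,0)$. If $x \in G$ and
$s_1,\dots,s_k \in \Z_N$ are uniform and independent, then so are
$$
z\ =\ x + \sum_{j=1}^k s_jv_j \qquad {\rm and} \qquad t\ =\ -\sum_{j \neq i} s_j.
$$
Therefore
$$
\Lambda(f_1,\dots,f_k)\ =\ \EE_{x,s}\ f(z)\, 1_T(t) \prod_{j \neq i} f_j(z+tv_j).
$$
The factor $1_T(t)$ does not involve $s_i$, and $f_j(z+tv_j)$ does not involve
$s_j$. One application of the Cauchy--Schwarz inequality for each $s_j$ gives
\begin{equation} \label{box}
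|\Lambda(f_1,\dots,f_k)|^{2^k}\ \leq\ \EE_{x \in G,\ h \in \Z_N^k}
\prod_{\omega \in \{0,1\}^k} f\Bigl(x + \sum_j \omega_jh_jv_j\Bigr).
\end{equation}
The right side does not depend on the other entries. In case (a), the product has
expected value $0$ unless $\sum_j \omega_jh_jv_j = 0$ for some $\omega \neq 0$. This
happens for a proportion at most $2^k/N$ of all $h$. Applying Jensen's inequality
and summing over $i$, we obtain (a).

For (b), suppose first that $1_T(t)$ is replaced by a character of $\Z_N$. Choose
distinct $j,l \neq i$. Since $t$ is a linear combination of $z+tv_j$ and $z+tv_l$,
the character can be absorbed into $f_j$ and $f_l$. The variable $s_i$ is then not
needed, and the argument above bounds the average by $\|f\|_{U^{k-1}}$. Now convolve
$1_T$ with the uniform distribution on $\{0,\dots,\lceil \tau N \rceil - 1\}$. This
changes at most $2\tau N$ of its values. By Parseval's identity, the result is a
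combination of characters whose coefficients have absolute sum at most
$\tau^{-1/2}$. This proves (b). \done

\noindent {\bf Proof of Theorem \ref{entropy_theorem}.} Let $0<\epsilon<1$. By
(\ref{embedding}), after rescaling $\epsilon$, it suffices to find $\delta>0$ such
that for large $N$ and every $X \subseteq G$, the family
$$
{\cal C}\ =\ \{\chi\ :\ \Lambda(\chi) \leq \lambda(X) + \delta\}
$$
has at most $e^{\epsilon N^d}$ members.

Write ${\rm Ent}(z) = -\sum_c z_c \log z_c$ for the entropy of a probability vector
$z \in \R^r$. It is continuous, and vanishes when $\max_c z_c = 1$. So there is a
constant $B = B(\epsilon)$ for which
\begin{equation} \label{entropy_bound}
{\rm Ent}(z)\ \leq\ \epsilon/4 + B(1-\max_c z_c).
\end{equation}
Put $\Delta = \Delta(\epsilon/4B)$ and $\delta = \Delta/(2kr+2)$, and suppose that
$|{\cal C}| > e^{\epsilon N^d}$.

Let $U$ be a random subset of $G$, containing each point independently with
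probability $\rho = \epsilon/(8 \log r)$. Apply Lemma \ref{norm_lemma}(a) to the
functions $\chi_c(1_U-\rho)$. For each fixed $\chi$, with probability $1-o(1)$
(uniformly in $\chi$) we have
$$
|U|\ \leq\ 2\rho N^d, \quad {\rm and} \quad
\|\chi_c - \rho^{-1}\chi_c 1_U\|\ \leq\ \delta\ \ {\rm for\ all\ } c.
$$
Fix a set $U$ for which this holds for at least half of the members of ${\cal C}$.
These members have at most $r^{|U|} \leq e^{\epsilon N^d/4}$ different restrictions
to $U$. Hence there is a family ${\cal C}'$ of at least $e^{\epsilon N^d/2}$ of them
that all agree on $U$. By the triangle inequality,
$$
\|\chi_c - \chi'_c\|\ \leq\ 2\delta \quad {\rm for\ all\ }
\chi,\chi' \in {\cal C}'\ {\rm and\ all\ } c.
$$

Let $F$ be the average of the colorings in ${\cal C}'$. Then
$\|F_c-\chi_c\| \leq 2\delta$ for every $\chi \in {\cal C}'$, so (\ref{telescoping})
gives
$$
\Lambda(F)\ \leq\ \lambda(X) + (2kr+1)\delta\ <\ \lambda(X) + \Delta.
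$$
On the other hand, $F(x)$ is the distribution of the color of $x$ under a uniformly
chosen member of ${\cal C}'$. Entropy is subadditive, so
$$
\sum_{x \in X} {\rm Ent}(F(x))\ \geq\ \log |{\cal C}'|\ \geq\ \epsilon N^d/2.
$$
By (\ref{entropy_bound}) this gives $u(F) \geq \epsilon/4B$, which contradicts
Theorem \ref{gain_theorem}. \done

For Theorem \ref{nil_theorem} we will use the inverse theorem of Green, Tao and
Ziegler \cite{GTZ}. An $s$-step nilmanifold is the quotient of a connected, simply
connected Lie group, nilpotent of step at most $s$, by a discrete cocompact
subgroup. For $f$ supported on $[n] \subseteq \Z_N$, where $N \geq 2^sn$, one writes
$\|f\|_{U^s[n]} = \|f\|_{U^s}/\|1_{[n]}\|_{U^s}$. This is at least $\|f\|_{U^s}$.

\begin{proposition} \label{inverse_prop}
For every $s \geq 1$ and $\eta>0$ there exist constants $c_0,C_0>0$ and a finite list
of $s$-step nilmanifolds, each with a Riemannian metric, such that the following
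holds. If $f : [n] \to [-1,1]$ satisfies $\|f\|_{U^{s+1}[n]} \geq \eta$, then
$$
|\EE_{x \in [n]} f(x) \psi(a^xy)|\ \geq\ c_0
$$
for some ${\cal G}/\Gamma$ on the list, some $a \in {\cal G}$ and
$y \in {\cal G}/\Gamma$, and some $C_0$-Lipschitz function
$\psi : {\cal G}/\Gamma \to {\mathbb C}$ with $|\psi| \leq 1$.
\end{proposition}

After halving $c_0$, we may assume that $\psi$ is real and that the correlation is
positive.
\bigskip

\noindent {\bf Proof of Theorem \ref{nil_theorem}.} Let $0<\epsilon<1$, and put
$\Delta = \Delta(\epsilon/32K)$. Choose $\tau$, and then $\eta$, so that
$$
kr(2\tau + \tau^{-1/2}\eta)\ \leq\ \Delta/3.
$$
Apply Proposition \ref{inverse_prop} with $s=k-2$, and put
$\sigma = \min(c_0,\epsilon/16)$. Let $Y$ be the product of
$\lceil \sigma^{-2} \rceil$ copies of each nilmanifold on the list, and let
$$
\delta\ =\ \min(\Delta/3,\ \sigma/2C_0).
$$

Let $\chi$ be as in the theorem. We approximate it by an iteration of the kind used
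by Trevisan, Tulsiani and Vadhan \cite{TTV}. Regard fractional colorings, including
$\chi$, as maps from $[n]$ to the probability simplex in $\R^r$. Let $\Pi$ be the
nearest-point projection onto this simplex, which is $1$-Lipschitz for the Euclidean
norm. In the rest of this proof, $\EE$ is the average over $[n]$.

Start with $F \equiv (1/r,\dots,1/r)$. Call a function $v : [n] \to \R^r$
{\it allowed} if $v=-F$, or if $v(x) = \psi(a^xy)e_c$, where $e_c$ is a standard
basis vector and $\psi,a,y$ are as in the Proposition, with $\psi$ real. In both
cases $|v| \leq 1$. As long as some allowed $v$ satisfies
$$
\EE \langle \chi-F, v \rangle\ \geq\ \sigma,
$$
replace $F$ by $\Pi(F+\sigma v)$. We have
$$
\EE |\chi - \Pi(F+\sigma v)|^2\ \leq\ \EE |\chi - F - \sigma v|^2\ \leq\
\EE|\chi-F|^2 - \sigma^2.
$$
Since initially $\EE|\chi-F|^2<1$, the process stops after at most $\sigma^{-2}$
steps. Using a fresh factor of $Y$ for each $\psi$, we can write the final function
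as
$$
F(x)\ =\ \Phi(a^xy),
$$
where $\Phi$ maps $Y$ to the simplex. Each step raises the Lipschitz constant of
$\Phi$ by at most $\sigma C_0$, so this constant is at most $C_0/\sigma$.

As the process has stopped, we know that
\begin{equation} \label{stopped}
\|\chi_c - F_c\|_{U^{k-1}[n]} < \eta\ \ {\rm for\ all\ } c, \quad {\rm and} \quad
\EE \langle \chi,F \rangle\ >\ \EE|F|^2 - \sigma.
\end{equation}
The first of these, with (\ref{embedding}), (\ref{telescoping}) and Lemma
\ref{norm_lemma}(b), gives
$$
\Lambda(F)\ \leq\ \Lambda(\chi) + \Delta/3\ \leq\ \lambda([n]) + 2\Delta/3.
$$
Theorem \ref{gain_theorem} now shows that $u(F) < \epsilon/32K$. Since $N \leq 2Kn$,
it follows that $\EE(1-\max_c F_c) < \epsilon/16$. We also have
$|F|^2 \geq 1 - 2(1-\max_c F_c)$, so the second part of (\ref{stopped}) yields
$$
\EE\, F_{\chi(x)}(x)\ =\ \EE \langle \chi,F \rangle\ >\ 1 - \epsilon/4.
$$
By Markov's inequality, $F_{\chi(x)}(x) \geq 3/4$ for all but at most $\epsilon n$
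values of $x$.

Put $Y_c = \{z \in Y : \Phi_c(z) \geq 3/4\}$. For $c' \neq c$ we have
$\Phi_c \leq 1/4$ on $Y_{c'}$. The distance between $Y_c$ and $Y_{c'}$ is therefore
at least $\sigma/2C_0 \geq \delta$. \done

\section{Proof of Theorem \ref{gain_theorem}} \label{gain_section}

Since $u(F) \geq \epsilon$, at least $\epsilon N^d/2$ points of $X$ satisfy
$\max_c F_c(x) \leq 1-\epsilon/2$. At each such point, two colors have weight at least
$\epsilon/2r$. There are fewer than $r^2/2$ pairs of colors. So, putting
$\theta = \epsilon/r^2$ and renumbering the colors, we may assume that
\begin{equation} \label{V_def}
V\ =\ \{x\ :\ F_1(x) \geq \theta,\ F_2(x) \geq \theta\} \quad {\rm satisfies} \quad
|V|\ \geq\ \theta N^d.
\end{equation}
We will move weight between the colors $1$ and $2$ on $V$. We know nothing about the
shape of $V$, or about $F$ elsewhere. For this reason we use a random perturbation
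whose leading term has the right sign on every individual copy of $P$.

\subsection{Construction of the Perturbation}

\begin{lemma} \label{field_lemma}
There exists $c_1>0$ such that, for every large prime $N$, there is a random function
$g : G \to [-1,1]$ with the following property. For all $x \in G$, all $t \neq 0$, and
all $S \subseteq [k]$,
$$
\EE \prod_{i \in S} g(x+tp_i)\ \ \left\{
\begin{array}{ll}
=\ 0, & {\rm if\ } 1 \leq |S| \leq 3; \\
\leq\ -c_1, & {\rm if\ } |S| = 4.
\end{array} \right.
$$
\end{lemma}

Choose $w \in \Z^d$ so that the integers $q_i = w \cdot p_i$ are distinct, and let
$A = \max_{i,j} |q_i-q_j|$. For $|S|=4$, an {\it $S$-quadruple} in $\Z^D$ or in
$\Z_N^D$ is a solution $(y_i)_{i \in S}$ of the equations
\begin{equation} \label{quadruple}
(q_j-q_i)(y_l-y_i)\ =\ (q_l-q_i)(y_j-y_i), \qquad i,j,l \in S.
\end{equation}
In $\Z_N^D$ these are exactly the $N^{2D}$ tuples $(\alpha+q_i\beta)_{i \in S}$. In
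$\Z^D$, an $S$-quadruple is either constant or consists of four distinct collinear
points, and it is determined by any two of its entries.

Functions with a negative count of such quadruples are constructed in
\cite{gowers,versteegen,KLM}. We need one function that works for all $S$ at once,
and we give a direct construction.

\begin{lemma} \label{star_lemma}
There exist $D \geq 1$ and $c_2>0$ such that, for every large prime $N$, some function
$H : \Z_N^D \to [-1,1]$ satisfies
$$
\EE_{\alpha,\beta \in \Z_N^D} \prod_{i \in S} H(\alpha+q_i\beta)\ \leq\ -c_2
$$
for every $S \subseteq [k]$ with $|S|=4$.
\end{lemma}

\noindent {\bf Proof.} Put $b = A^2+A+1$ and $D = b^4+1$. Define $h : \Z^D \to \R$ by
$$
h(0)\ =\ -b, \qquad h(je_l)\ =\ 1 \quad (1 \leq j \leq A,\ 1 \leq l \leq D),
$$
and $h=0$ elsewhere. We first sum $\prod_{i \in S} h(y_i)$ over the $S$-quadruples in
$\Z^D$.

The constant quadruples contribute $b^4+DA$. If a line passes through non-zero points
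of two different coordinate axes, then all its other points have two non-zero
coordinates. So a non-constant quadruple in the support of $h$ lies on a single axis.
On a given axis, at most $A^2$ such quadruples avoid the origin, and each contributes
$1$. Those containing the origin contribute $-b$ each. There is at least one of
these, namely $y_i = (q_i-q)e_l$, where $q = \min_{j \in S} q_j$. The whole sum is
therefore at most
\begin{equation} \label{star_sum}
b^4 + D(A+A^2-b)\ =\ -1.
\end{equation}

Next we replace each point by a box. Let $R = \lfloor N/9A^3 \rfloor$ and $L=3AR$, and
define
$$
H(Ly+z)\ =\ h(y)/b \qquad (y \in \Z^D,\ z \in \{0,\dots,R\}^D),
$$
with $H=0$ elsewhere. Its support lies in $[0,4A^2R]^D$, so we may regard $H$ as a
function on $\Z_N^D$. On this support the two sides of (\ref{quadruple}) differ by at
most $8A^3R<N$ in each coordinate. Hence the equations hold modulo $N$ only if they
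hold in $\Z^D$. For points of $\{0,\dots,R\}^D$ the two sides differ by at most
$2AR<L$. Hence $(Ly_i+z_i)$ is an $S$-quadruple if and only if both $(y_i)$ and
$(z_i)$ are.

The box $\{0,\dots,R\}^D$ contains at least $(R^2/4A)^D$ $S$-quadruples: take
$z_i = \alpha + (q_i-q)\beta$, with the coordinates of $\alpha$ in $[0,R/2]$ and those
of $\beta$ in $[0,R/2A]$. By (\ref{star_sum}), the average in the lemma is at most
$$
-b^{-4} (R^2/4AN^2)^D.
$$
Since $R/N$ is bounded below, the lemma follows. \done

\noindent {\bf Proof of Lemma \ref{field_lemma}.} Let $J=A^3$, and define
\begin{equation} \label{W_def}
W(z)\ =\ \frac{1}{2J} \sum_{1 \leq |j| \leq J} e^{2\pi {\rm i} jz/N}
\qquad (z \in \Z_N).
\end{equation}
This function takes values in $[-1,1]$ and has mean $0$. Choose
$\alpha,\beta \in \Z_N^D$ and $\gamma_0,\gamma_1,\gamma_2 \in \Z_N$ uniformly and
independently, and put
$$
g(x)\ =\ H(\alpha+y\beta)\, W(\gamma_0+\gamma_1y+\gamma_2y^2), \qquad
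{\rm where\ } y = w \cdot x.
$$
The points $x+tp_i$ correspond to the distinct residues $y_i = y+tq_i$. By
independence, the expectation in the lemma is the product of
$$
E_1 = \EE \prod_{i \in S} H(\alpha+y_i\beta) \quad {\rm and} \quad
E_2 = \EE \prod_{i \in S} W(\gamma_0+\gamma_1y_i+\gamma_2y_i^2).
$$
Our random quadratic polynomial takes independent uniform values at any three distinct
points. Thus $E_2=0$ when $1 \leq |S| \leq 3$.

Now let $|S|=4$. The pair $(\alpha+y\beta,t\beta)$ is uniformly distributed, so
$E_1 \leq -c_2$ by Lemma \ref{star_lemma}. Expanding (\ref{W_def}), we see that
$(2J)^4E_2$ is the number of tuples $(j_i)_{i \in S}$ with $1 \leq |j_i| \leq J$ and
$$
\sum_{i \in S} j_i\ \equiv\ \sum_{i \in S} j_iy_i\ \equiv\
\sum_{i \in S} j_iy_i^2\ \equiv\ 0 \pmod N.
$$
These congruences hold if $\sum j_i = \sum j_iq_i = \sum j_iq_i^2 = 0$. By Cramer's
rule, this system has a solution in which each $j_i$ is, up to sign, the Vandermonde
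determinant of the three numbers $q_l$ with $l \in S \setminus \{i\}$. Such a
determinant is non-zero and has absolute value at most $J$. Hence
$E_2 \geq (2J)^{-4}$, and we may take $c_1 = c_2(2J)^{-4}$. \done

\subsection{Results of Furstenberg, Katznelson and Varnavides}

To find copies of $P$ in $V$ we use the multidimensional Szemer\'edi theorem of
Furstenberg and Katznelson \cite{FK}.

\begin{theorem} \label{FK_theorem}
For every finite $P' \subseteq \Z^d$ and every $\theta>0$ there exists $L$ such that
every subset of $[L]^d$ with at least $\theta L^d/2$ elements contains a set $z+sP'$,
with $z \in \Z^d$ and $s$ a positive integer.
\end{theorem}

The averaging argument of Varnavides \cite{varnavides} turns this into a count.

\begin{lemma} \label{count_lemma}
For every $\theta>0$ there exists $\kappa>0$ such that, for all large primes $N$, every
$V \subseteq G$ with $|V| \geq \theta N^d$ satisfies $\Lambda(1_V) \geq \kappa$.
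\end{lemma}

\noindent {\bf Proof.} Take $L$ from Theorem \ref{FK_theorem} with $P' = P \cup (-P)$,
and let $N>L$. For $x \in G$ and $t \neq 0$, consider the set
$\{z \in [L]^d : x+tz \in V\}$. Its average size is at least $\theta L^d$. So it has at
least $\theta L^d/2$ elements for at least $\theta N^d(N-1)/2$ pairs $(x,t)$. For each
such pair there is $(z,s) \in [L]^d \times [L]$ for which $(x',t') = (x+tz,st)$
satisfies
$$
t' \neq 0, \qquad x'+t'P\ \subseteq\ V, \qquad x'-t'P\ \subseteq\ V.
$$
For fixed $(z,s)$ the map $(x,t) \mapsto (x',t')$ is injective. Thus at least
$\theta N^d(N-1)/2L^{d+1}$ pairs $(x',t')$ have these three properties. The properties
are unchanged when $t'$ is replaced by $-t'$, so at least half of these pairs have
$t' \in T$. We may take $\kappa = \theta/8L^{d+1}$. \done

\subsection{Completion of the Proof}

Let $V$ be as in (\ref{V_def}), and take $g$ and $\kappa$ from Lemmas
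\ref{field_lemma} and \ref{count_lemma}. Put
$$
\eta\ =\ \min(\theta,\ 2^{-k-1}c_1\theta^{k-4}\kappa),
$$
and define
$$
F'_1 = F_1 + \eta g 1_V, \qquad F'_2 = F_2 - \eta g 1_V, \qquad
F'_c = F_c \quad (c \geq 3).
$$
Since $\eta \leq \theta$, this is a fractional coloring of $X$.

Fix $x \in G$ and $t \in T$, and write $x_i = x+tp_i$. The difference between
$\sum_c \prod_i F'_c(x_i)$ and $\sum_c \prod_i F_c(x_i)$ is
$$
\sum_{\emptyset \neq S \subseteq [k]} \eta^{|S|} \prod_{i \in S} g(x_i)1_V(x_i)
\Bigl( \prod_{i \not\in S} F_1(x_i) + (-1)^{|S|} \prod_{i \not\in S} F_2(x_i) \Bigr).
$$
We take expectations, using Lemma \ref{field_lemma}. The terms with $|S| \leq 3$ vanish.
Each term with $|S|=4$ is at most $0$, and is at most $-2c_1\eta^4\theta^{k-4}$ if all
the $x_i$ lie in $V$. The terms with $|S| \geq 5$ total at most $2^{k+1}\eta^5$.
Summing over $x$ and $t$, we get
\begin{eqnarray*}
\EE\, \Lambda(F') &\leq& \Lambda(F) - 2c_1\eta^4\theta^{k-4}\Lambda(1_V)
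+ 2^{k+1}\eta^5 \\
&\leq& \Lambda(F) - c_1\eta^4\theta^{k-4}\kappa.
\end{eqnarray*}
By (\ref{rounding}), the left side is at least $\lambda(X)$. So the theorem holds with
$\Delta = c_1\eta^4\theta^{k-4}\kappa$. \done

\section{Proof of Theorem \ref{class_theorem}}

The copies of $P$ in $X_n$ correspond to the integer points of $nZ$, where
$$
Z\ =\ \{(x,t) \in \R^d \times (0,\infty)\ :\ x+tP \subseteq \Omega\}.
$$
This set is bounded and convex, with non-empty interior, so
$C(X_n) \sim {\rm vol}(Z)\, n^{d+1}$. A translate of $X_n$ lies in a cube of side
$O(n)$, and so (\ref{embedding}) applies with a prime $N$ of order $n$.

If $k \geq 4$, we apply Theorem \ref{gain_theorem} to the fractional coloring that
gives every color weight $1/r$. Here $u(F)$ is bounded below, and (\ref{beaten})
follows.

If $k=3$ and $r \geq 3$, take $w$, $q_i$, $J$ and $W$ as in Section
\ref{gain_section}, and let $g(x) = W(\gamma_0+\gamma_1\, w \cdot x)$ with
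$\gamma_0,\gamma_1$ uniform and independent. The values of $g$ on a copy of $P$ are
pairwise independent with mean $0$. Their product has mean at least $(2J)^{-3}$, by
the expansion used for $E_2$ and the solution
$(j_1,j_2,j_3) = (q_2-q_3,\, q_3-q_1,\, q_1-q_2)$. Now use the fractional coloring
$$
r^{-1}(1+g/2,\ 1+g/2,\ 1-g,\ 1,\ \dots,\ 1).
$$
Since $1/8+1/8-1 = -3/4$, each copy is monochromatic with probability at most
$r^{-2} - (3/4)(2Jr)^{-3}$. This gives (\ref{beaten}).

From now on $k=3$ and $r=2$.

\subsection{A Quadratic Form}

Write the colors as $\pm 1$. Three signs $f_1,f_2,f_3$ are all equal or not according
as
\begin{equation} \label{goodman_identity}
(1+f_1f_2+f_1f_3+f_2f_3)/4
\end{equation}
is $1$ or $0$. As in \cite{PRS,BCG,YM}, this leads to a quadratic form. For continuous
$f : \R^d \to \R$, put
$$
Q_{ab}(f) = \int_Z f(x+tp_a)f(x+tp_b)\,dx\,dt, \qquad Q = Q_{12}+Q_{13}+Q_{23}.
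$$
Suppose that $Q(f)<0$ for some $f$, scaled so that $|f| \leq 1$ on $\Omega$. Give the
points $x \in X_n$ independent signs with means $f(x/n)$. The expected number of
monochromatic copies is a Riemann sum, equal to
$$
({\rm vol}(Z) + Q(f) + o(1))\, n^{d+1}/4,
$$
and so (\ref{beaten}) holds.

Say that $\Omega$ is {\it $P$-closed} if, whenever two points of a set $x+tP$ with
$x \in \R^d$ and $t>0$ lie in $\Omega$, so does the third. It is enough to check this
when the two points are interior. Indeed, the general case follows by contracting
slightly toward an interior point and passing to the limit.

\begin{lemma} \label{closed_lemma}
If $Q(f) \geq 0$ for all continuous $f$, then $\Omega$ is $P$-closed.
\end{lemma}

\noindent {\bf Proof.} Let $v = p_j-p_i$ with $i \neq j$. Let $Q_v$ be the sum of those
$Q_{ab}$, $a<b$, for which $p_b-p_a$ is parallel to $v$. We claim that $Q_v$ is
positive semidefinite. If $P$ is collinear, then $Q_v=Q$. Otherwise, choose $\xi$
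orthogonal to $v$ but not to the other two sides of $P$. Add the values of $Q$ at
$f(z)\cos(\mu\, \xi \cdot z)$ and at $f(z)\sin(\mu\, \xi \cdot z)$, to get
$$
\sum_{a<b} \int_Z f(x+tp_a)f(x+tp_b)\cos(\mu t\, \xi \cdot (p_b-p_a))\,dx\,dt\ \geq\ 0.
$$
As $\mu \to \infty$, the left side tends to $Q_v(f)$, by the Riemann--Lebesgue lemma.
This proves the claim.

Let $B$ be the symmetric bilinear form belonging to $Q_v$. Let $B_0$ be the same form
with $Z$ replaced by $\R^d \times (0,\infty)$. For compactly supported functions,
$B_0(f,f')$ is a sum of terms
$$
\frac12 \int_{\R^d} \int_{-\infty}^\infty f(z)f'(z+t(p_b-p_a))\,dt\,dz.
$$
So it is unchanged if either argument is translated in the direction $v$.

Now suppose that $y = x_0+t_0p_i$ and $y+t_0v = x_0+t_0p_j$ are interior points of
$\Omega$, with $t_0>0$. The segment between them is a compact subset of the interior.
Let $\phi \geq 0$ be continuous, with $\phi(0)>0$, and supported within a small distance
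$\rho$ of $0$. Put
$$
\phi_s(z)\ =\ \phi(z-y-sv) \qquad (0 \leq s \leq t_0).
$$
Then $B_0(\phi_s,\phi_{s'})$ has the same value $\beta$ for all $s,s'$.

If $|s-s'| \leq \rho$, then any set $x+tP$ with two points in the union of the supports
of $\phi_s$ and $\phi_{s'}$ has diameter $O(\rho)$. For small $\rho$ it therefore lies
in $\Omega$. Hence $B(\phi_s,\phi_{s'}) = \beta$ for all such $s,s'$, and so
$Q_v(\phi_s-\phi_{s'})=0$. As $Q_v^{1/2}$ is a seminorm, the triangle inequality gives
$Q_v(\phi_0-\phi_{t_0})=0$. In other words,
$$
B(\phi_0,\phi_{t_0})\ =\ \beta\ =\ B_0(\phi_0,\phi_{t_0}).
$$
The two sides are integrals of the same non-negative continuous function, which is
positive at $(x_0,t_0)$. Since $Z$ is closed in $\R^d \times (0,\infty)$, they can be
equal only if $(x_0,t_0) \in Z$. \done

\subsection{The Exceptional Case}

\begin{lemma} \label{section_lemma}
The body $\Omega$ is $P$-closed if and only if $P$ and $\Omega$ are as in the
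exceptional case of Theorem \ref{class_theorem}.
\end{lemma}

\noindent {\bf Proof.} If $P$ is collinear, take a chord parallel to $P$ through an
interior point of $\Omega$. Map an end point and the middle point of $P$ to the two
ends of this chord. The third point falls outside $\Omega$, so $\Omega$ is not
$P$-closed.

Suppose then that $P$ is not collinear. Consider a plane parallel to $P$ through an
interior point of $\Omega$, and let $\Sigma$ be its intersection with $\Omega$. Choose
affine coordinates $(z_1,z_2,z_3)$ on the plane, with $z_1+z_2+z_3=0$, in which
$p_i-p_j$ becomes $e_i-e_j$. The translates of positive dilates of the triangle spanned
by $P$ are then the sets
$$
{\cal T}(\alpha)\ =\ \{z\ :\ z_i \geq \alpha_i\ {\rm for\ all\ } i\}, \qquad
s = -\alpha_1-\alpha_2-\alpha_3\ >\ 0.
$$
The $i$th vertex of ${\cal T}(\alpha)$ is $\alpha+se_i$, and $\alpha$ is the
coordinatewise minimum of any two vertices. So if two vertices of ${\cal T}(\alpha')$
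lie in ${\cal T}(\alpha)$, then so does the third. This proves that $\Omega$ is
$P$-closed in the exceptional case.

Conversely, suppose that $\Omega$ is $P$-closed. Choose
${\cal T}(\alpha) \subseteq \Sigma$ with $s$ maximal. Suppose that some $z \in \Sigma$
lies outside ${\cal T}(\alpha)$, say with $z_1<\alpha_1$. Moving $z$ toward the
midpoint of the side on which the first coordinate is $\alpha_1$, we may assume that
$$
z_1<\alpha_1, \qquad \alpha_2<z_2<\alpha_2+s, \qquad z_3>\alpha_3.
$$
The third vertex of ${\cal T}(z_1,z_2,\alpha_3)$ is $z$. Its first vertex is
$(-z_2-\alpha_3,\, z_2,\, \alpha_3)$, which lies in ${\cal T}(\alpha)$. Hence its second
vertex
$$
z'\ =\ (z_1,\ -z_1-\alpha_3,\ \alpha_3)
$$
lies in $\Sigma$. Now ${\cal T}(z_1,\alpha_2,\alpha_3)$ has second vertex $z'$, and has
the same first vertex as ${\cal T}(\alpha)$. It is therefore contained in $\Sigma$,
which contradicts the maximality of $s$. Thus $\Sigma = {\cal T}(\alpha)$. \done

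By Lemmas \ref{closed_lemma} and \ref{section_lemma}, outside the exceptional case $Q$
takes a negative value, and (\ref{beaten}) holds.

In the exceptional case, let $f : X_n \to \{\pm 1\}$ be any coloring. Fix $i<j$, and put
$v=p_j-p_i$. Since $\Omega$ is $P$-closed, taking the $i$th and $j$th points gives a
bijection from the copies of $P$ in $X_n$ to the unordered pairs of distinct points of
$X_n$ that are congruent modulo $\Z v$. Summing over the copies, we find that
$$
\sum f(x+tp_i)f(x+tp_j)\ =\ \frac12 \sum_I
\Bigl( \Bigl( \sum_{z \in I} f(z) \Bigr)^2 - |I| \Bigr)\ \geq\ -\frac{|X_n|}{2},
$$
where $I$ runs over the congruence classes of $X_n$ modulo $\Z v$. By
(\ref{goodman_identity}),
$$
C(X_n)/4 - 3|X_n|/8\ \leq\ m(X_n)\ \leq\ C(X_n)/4.
$$
Since $|X_n| = O(n^d)$, we conclude that $m(X_n)/C(X_n) \to 1/4$. \done

\end{document}
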